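\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Be}{\mathbf B_e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\D}{\mathfrak D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Ro}{\mathcal R}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Pm}{\mathcal P}
\newcommand{\El}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\title{Uniform Lifetime and Gyro-Averaged Limit for the Dense, Hot,
Magnetized, Relativistic Vlasov Maxwell System with Ill-Prepared Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

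\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Relativistic Vlasov Maxwell system under an applied
magnetic field $\e^{-1}\Be(x)$, where $\Be$ is smooth and nowhere zero. The plasma is
hot, its density may be of order one, and the smooth initial data need not be prepared.
We prove that the solution exists on a time interval independent of $\e$, that the
self-consistent field is uniformly Lipschitz, and that this field converges uniformly to
that of the gyro-averaged system at the sharp rate $\e$. For a dilute plasma in a field
of fixed direction, the same estimates hold on every bounded time interval. The proof
uses the dependence of the relativistic gyrofrequency on the energy. The resulting phase
mixing compensates for the factor $\e^{-1}$ in the gradient of the density.

\smallskip\noindent
\textbf{\textit{Keywords:}} Vlasov Maxwell, Strong Magnetic Field, Singular Limit, Phase Mixing
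\end{abstract}

\tableofcontents

\section{Introduction and Main Result}

This article concerns the behavior, as $\e\to0$, of the Magnetized Relativistic Vlasov
Maxwell system
\begin{align}
&\partial_tF+v\cdot\nabla_xF-\e^{-1}(v\times\Be)\cdot\nabla_\xi F
 =\kappa\,(E+v\times B)\cdot\nabla_\xi F,\label{vlasov}\\
&\partial_tE-\nabla\times B=J[F],\qquad \partial_tB+\nabla\times E=0.\label{maxwell}
\end{align}
Here $(x,\xi)\in\R^3\times\R^3$, $\gamma=(1+|\xi|^2)^{1/2}$, $v=\xi/\gamma$,
$\rho[F]=\int F\,d\xi$ and $J[F]=\int vF\,d\xi$. We write $U=(E,B)$ and prescribe
\begin{equation}\label{data}
F|_{t=0}=F^{in}=M(|\xi|)+f^{in}(x,\xi),\qquad U|_{t=0}=U^{in},
\end{equation}
where $M(|\xi|)$, $f^{in}$ and $U^{in}$ are smooth and compactly supported. The data may
depend on $\e$, provided they stay in a bounded subset of $C_c^\infty$. The Gauss laws
propagate when they hold initially, and we shall not need them.

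The plasma is \emph{hot}, since its momenta are of order one. The parameter
$\kappa\in[0,1]$ measures its density. The choice $\kappa=\e$, $F=M+f$ gives the
\emph{dilute} system of Cheverry, Ibrahim and Preissl \cite{CIP}, while $\kappa=1$
describes a \emph{dense} plasma. The data are \emph{prepared} if
$(v\times\Be)\cdot\nabla_\xi f^{in}=O(\e)$ in $L^\infty$.

For fixed $\e$, the classical theory goes back to Glassey and Strauss \cite{GS}. A recent
preprint \cite{OA} announces global classical solutions for large data; we do not use it.
Our question is what remains bounded when $\e\to0$. Cheverry and Ibrahim \cite{CI1}
treated cold, dilute plasmas. The hot, dilute case was taken up in \cite{CIP}, where
$C^2$ data are shown to have a uniform lifetime, with $\e U$ bounded. For prepared data,
$U$ and $\e\nabla U$ are bounded on a short interval, and $U$ stays within $O(1)$ of a
linear approximation. That paper leaves two questions open: stability for ill-prepared
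data, and the necessity of the dilute assumption.

The closest later work is \cite{CI2}. It gives a uniform lifetime and a uniform momentum
support in the dense regime, near well-prepared approximate solutions, for possibly rough
perturbations of $F$ subject to an $L^2$-smallness condition. The limit $\e\to0$ has also
been studied at the level of weak solutions \cite{FS,Bo}, and for given or smoothed
electric fields \cite{FR}.

Set $b=|\Be|$, $\mathbf e=\Be/b$, $p=\xi\cdot\mathbf e$ and
$\varrho=|\xi\times\mathbf e|^2/2$. The \emph{gyro-averaged system} for
$\bar F(t,x,p,\varrho)$ and $\bar U=(\bar E,\bar B)$ consists of \eqref{maxwell} with the
current $J[\bar F]$, and of
\begin{equation}\label{limit}
\partial_t\bar F+\frac p\gamma\,\mathbf e\cdot\nabla_x\bar F
+\Big(\frac\varrho\gamma\dv\mathbf e-\kappa\,\bar E\cdot\mathbf e\Big)\partial_p\bar F
-\frac{p\varrho}\gamma(\dv\mathbf e)\,\partial_\varrho\bar F=0 .
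\end{equation}
Its data are $U^{in}$ and the average of $F^{in}$ over the rotations $R_\theta$ of $\xi$
about $\mathbf e(x)$. The initial layer is described by
\begin{equation}\label{layer}
\El(\sigma,x)=\frac1{b(x)}\int (R_{\sigma/\gamma}\,\xi)\times\mathbf e(x)\;F^{in}(x,\xi)\,d\xi .
\end{equation}

\begin{theorem}[Uniform lifetime and Lipschitz bounds for dense plasmas and ill-prepared
data]\label{th1}
Let $\Be\in C^\infty(\R^3;\R^3)$ be nowhere zero, and take data as in \eqref{data}. There
are $T,\e_0,C>0$ such that, for all $\e\in(0,\e_0]$ and $\kappa\in[0,1]$, the system
\eqref{vlasov}--\eqref{maxwell} and the gyro-averaged system have unique smooth solutions
on $[0,T]$. The density $F$ is supported in $\{|\xi|\le C\}$, and
\begin{gather}
\|U\|_{W^{1,\infty}([0,T]\times\R^3)}\le C,\qquad
\|U-\bar U\|_{L^\infty([0,T]\times\R^3)}\le C\e,\label{main1}\\
\|\nabla_{t,x,\xi}F\|_{L^\infty}\le
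C\big(1+\e^{-1}\|(v\times\Be)\cdot\nabla_\xi f^{in}\|_{L^\infty}\big),\label{main2}\\
\Big\|\int a(\xi)(F-\bar F)(t)\,d\xi\Big\|_{L^2_x}\le C_a\big(\e+(1+t/\e)^{-5/2}\big)
\quad\text{for all }a\in C^\infty(\R^3).\label{main3}
\end{gather}
Moreover, there is a smooth field $U_1$, depending only on $\Be$, $\kappa$ and the data,
such that $U_1(0)=-(\El(0,\cdot),0)$ and, uniformly on $[0,T]\times\R^3$,
\begin{equation}\label{main4}
U=\bar U+\e U_1+\e\big(\El(tb(x)/\e,x),0\big)+O(\e^{6/5}).
\end{equation}
\end{theorem}

This answers both questions of \cite{CIP} for smooth data. The rate in \eqref{main1} is
sharp. Indeed, $b\,\partial_\sigma\El(0,x)$ is the component of $J[f^{in}](x)$ orthogonal
to $\Be(x)$. If the data are fixed and this component does not vanish identically,
\eqref{main4} at times $t\sim\e$ gives $\|E-\bar E\|_{L^\infty}\ge c\,\e$.

In the geometry treated in the body of \cite{CIP}, the restriction on $T$ can be removed
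as well.

\begin{theorem}[Arbitrary time intervals for dilute plasmas]\label{th2}
Let $\Be=b(x_1,x_2)\,e_3$ with $b$ smooth and positive, and take data as in \eqref{data}.
For every $T>0$ there are $\e_0,C>0$ such that the conclusions of Theorem \ref{th1} up to
and including \eqref{main3} hold on $[0,T]$ whenever $0\le\kappa\le\e\le\e_0$.
\end{theorem}

These results have two limitations. The proof uses many derivatives of the data, so it
does not cover the $C^2$ data of \cite{CIP} or the rough perturbations of \cite{CI2}.
Also, in general we reach only those times $T$ up to which the limit flow is
non-degenerate in the sense of Subsection \ref{s:limit}. We do not know whether $U$
remains bounded afterwards.

Section \ref{s:model} fixes the framework, reduces both theorems to a single statement and
explains the strategy. Section \ref{s:mix} filters out the gyration and proves the linear
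estimates. Section \ref{s:proof} constructs an approximate solution and proves its
nonlinear stability. The appendix contains the normal form used for the filtering.

\section{Modeling of Magnetized Plasma}\label{s:model}

\subsection{Assumptions and Framework}

All propagation speeds are at most one. On a bounded time interval we may therefore
replace $M$ by $\chi(x)M$, where $\chi\in C_c^\infty$ equals one on a large ball. This
does not alter either solution in the region influenced by $(f^{in},U^{in})$, and outside
that region both solutions of the original problem equal $(M,0)$. From now on
$F^{in}\in C_c^\infty$, and all unknowns have compact support.

For fixed $\e$ the system is symmetric hyperbolic with a coupling of order zero. It has a
unique local smooth solution, which continues as long as its support and its $H^5$ norm
stay bounded. We write \eqref{maxwell} as $\Pm U=J[F]$, where $\Pm=\partial_t-\mathcal A$
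and $J$ is identified with $(J,0)$.

As in \cite{CI1,CIP}, we straighten the field. Since $\R^3$ is contractible, there is a
smooth map $O:\R^3\to SO(3)$ with $Oe_3=\mathbf e$. Put $\xi=O(x)\eta$ and $z=(x,\eta)$.
Then \eqref{vlasov} reads $L_UF=0$, where
\[
L_U=\partial_t+\e^{-1}\Omega\,\partial_\theta+A[U],\qquad \Omega=b/\gamma,\qquad
\partial_\theta=\eta_1\partial_{\eta_2}-\eta_2\partial_{\eta_1}.
\]
The vector field $A[U]$ is smooth, divergence free and affine in $U(t,x)$.

The rotation $R_\theta$ now acts on $z$ by turning $\eta$ about the \emph{axis}
$\{\eta_1=\eta_2=0\}$. For a function or a vector field $a$, we write $\av a$ for its
average under rotations, and $a^{\ne}=a-\av a$. The harmonics of a function are
$a_m(z)=\frac1{2\pi}\int_0^{2\pi}a(R_\theta z)e^{-im\theta}d\theta$. They vanish on the
axis when $m\ne0$. An invariant function of class $C^{2j}$ is a $C^j$ function of
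$\zeta=(x,p,\varrho)$ up to $\varrho=0$, with the corresponding bound.

We set $\tau=1+t/\e$. Constants in $\lesssim$ do not depend on $\e,\kappa,t$. The spaces
$H^s_\e$ and $W^{j,q}_\e$ are the Sobolev spaces in $x$ built on $\e\nabla_x$, so that
$\|w\|_{L^\infty}\lesssim\e^{-3/2}\|w\|_{H^2_\e}$. For functions of $z$ we use
\[
\|g\|_{j,q}=\sum_{|\beta|+l\le j}\|(\e\nabla_z)^\beta\partial_\theta^lg\|_{L^q}.
\]
The integer $k=20$ is fixed throughout.

\subsection{The Limit System and its Phase}\label{s:limit}

On invariant functions, $\partial_t+\av{A[\bar U]}$ is the operator in \eqref{limit}. The
gyro-averaged system is thus symmetric hyperbolic too, and it has a smooth solution on an
interval independent of $\kappa$. It is linear when $\kappa=0$, so its lifetime tends to
infinity as $\kappa\to0$.

Let $\bar J[V]$ be the current of the solution of \eqref{limit} driven by a given field
$V$, and let $\mathcal L$ be the derivative of $\bar J$ at $\bar U$. The equation
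$\Pm W=\mathcal LW+j$ is a linear symmetric hyperbolic system in disguise. Its solution
is bounded in $C_c^\infty$ when $j$ and $W(0)$ are.

Fix a set $\Bb=\{|x|\le R,\ |\eta|\le R\}$ whose interior contains the support of
$F^{in}$. Let $\bar\zeta(t,\zeta)=(\bar X,\bar p,\bar\varrho)$ be the flow of
\eqref{limit}. Define the phase $S$ and the mean frequency $\varphi$ by
\[
S(t,\zeta)=\int_0^t\Omega(\bar\zeta(s,\zeta))\,ds=t\,\varphi(t,\bar\zeta(t,\zeta)).
\]
We regard both as invariant functions of $z$. The point $\bar X$ moves along a field line.
Hence, if $\Gamma^\ell$ denotes the flow of $\mathbf e$, we have
\begin{equation}\label{line}
\bar X(t)=\Gamma^{(t-s)u}(\bar X(s)),
\end{equation}
where $u=u_{s,t}(\zeta)$ is the mean value of $\bar p/\bar\gamma$ over $[s,t]$. Consider
the following conditions, for all $0\le s\le t\le T$, on $\Bb$ or on its image under the
flow.
\begin{itemize}
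\item[(H1)] The map $\zeta\mapsto(\bar X(s),u_{s,t},\varrho)$ is an embedding. In these
coordinates, the mean values of $\Omega(\bar\zeta)$ over $[0,s]$, $[0,t]$ and $[s,t]$ have
non-vanishing $\varrho$-derivative.
\item[(H2)] For each $\eta$, the map $x\mapsto\bar X(t,x,\eta)$ is an embedding. For each
$x$, the critical points of $\eta\mapsto\varphi(t,x,\eta)$ are non-degenerate.
\item[(H3)] $|\nabla_x(t\varphi)|<\partial_t(t\varphi)$.
\end{itemize}
Critical points off the axis would come in circles, so (H2) places them all on the axis.

\begin{theorem}[Uniform estimates while the limit flow is non-degenerate]\label{th3}
Suppose that the gyro-averaged solution is smooth on $[0,T]$ and satisfies (H1)--(H3).
Then the conclusions of Theorem \ref{th1} hold on $[0,T]$ for small $\e$. If
$\kappa\le\e$, all of them except \eqref{main4} hold without (H3). The constants are
uniform over compact families of data and of $\kappa$ satisfying the hypotheses.
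\end{theorem}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}, given Theorem \ref{th3}]
The three conditions are open. For $T=0$ the coordinates in (H1) are
$(x,p/\gamma,\varrho)$, and
\begin{equation}\label{twist}
\varphi=\Omega=b\,(1-u^2)^{1/2}(1+2\varrho)^{-1/2}=b\,(1+|\eta|^2)^{-1/2}.
\end{equation}
So (H1)--(H3) hold for small $T$, which gives Theorem \ref{th1}.

Now let $\Be=b(x_1,x_2)e_3$ and $\kappa=0$. Then $\bar X=x+t(p/\gamma)e_3$, while $p$,
$\varrho$ and $\Omega$ are constant along the flow. Thus \eqref{twist} holds at all times,
and so do (H1) and (H2). On a given interval $[0,T]$ they persist for small $\kappa$,
which gives Theorem \ref{th2}.
\end{proof}

\subsection{Comments on Theorem \ref{th3} and Strategy of the Proof}

For ill-prepared data, $F$ oscillates like $e^{-imS/\e}$, and $\nabla_\xi F$ has size
$t/\e$. A direct energy estimate for a perturbation $w$ of the field loses this factor.
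Since $\Omega$ depends on $\gamma$, the oscillations cancel in velocity averages. However,
$w$ may oscillate at the gyrofrequency and undo the cancellation. This is the cyclotron
echo \cite{HK}. We show that the action of $w$ on the particles gains a factor
$\e^{1/2}$, and that the passage from the particles to the current gains another. Together
they compensate the loss exactly.

The gain $\e^{1/2}$ is a form of velocity averaging \cite{GLPS}; averaging was used in a
similar spirit for the quasineutral limit in \cite{HR}. Our estimate loses some
derivatives $\e\nabla_x$. We recover them from the gap between the speed of the particles
and the speed of light, following \cite{GS,BGP}.

The nonlinear argument follows the usual scheme of geometric optics in weighted Sobolev
spaces \cite{Gu}. The initial layer decays only like $\tau^{-5/2}$, which limits the
accuracy of our approximate solution to about $\e^{11/4}$. This suffices once the
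quadratic terms are treated by phase mixing and by a Strichartz estimate.

\section{Filtering and Phase Mixing}\label{s:mix}

From here on we assume (H1) and (H2), and $\e$ is small.

\subsection{Filtering of the Gyration}

Let $V=\bar U+\e V'$, with $V'$ in a bounded subset of $C_c^\infty([0,T]\times\R^3)$. We
call a function \emph{regular} if it is bounded in $C^\infty$, uniformly in $\e$ and $V'$,
and if it is Lipschitz in $V'$. The latter means that each $C^j$ norm of a difference is
bounded by some $C^{j'}$ norm of the difference of the fields $V'$.

\begin{lemma}[Filtering]\label{filter}
There are regular embeddings $\Z_t$ of $\Bb$ into phase space, with regular inverses and
the following properties.
\begin{itemize}
\item[(i)] The pull-back of $L_V$ by $\Z$ is $\D+\e^5\mathfrak r\cdot\nabla$, where
$\D=\partial_t+\e^{-1}(\partial_tS)\,\partial_\theta$ and $\mathfrak r$ is regular.
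\item[(ii)] Up to $\e$ times regular functions, $\Z_0$ is the identity, $\zeta\circ\Z_t$
is $\bar\zeta(t)$, and $\Z_t$ is a map commuting with rotations. In particular, the
position component of $\Z_t$ is $X=\bar X+\e h$, with $h$ regular.
\item[(iii)] Let $\hat F=F^{in}\circ\Z_0$. Then $\av{\hat F}\circ\Z_t^{-1}=\bar F+O(\e)$,
and the current of this function equals
\[
\bar J[\bar U]+\e(\mathcal LV'+j_1)+\e^2j_2[V'].
\]
Here $j_1$ is smooth and independent of $\e$ and $V'$, and $j_2$ is regular.
\end{itemize}
\end{lemma}

The proof is in the appendix. From now on a density and its pull-back by $\Z_t$ carry the
same name, and $\nabla=\nabla_z$. The moments $\rho$ and $J$ are always taken in the
physical variables.

The flow of $\D$ is the measure preserving map $\Ro_tz=R_{S(t,z)/\e}\,z$. The function
\[
F^V=\hat F\circ\Ro_t^{-1}=\sum_m\hat F_m\,e^{-imS/\e}
\]
solves $\D F^V=0$. Since $\nabla S=O(t)$, for every $j$ we have
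\begin{equation}\label{gradF}
\nabla F^V=-\e^{-1}(\nabla S)\,\partial_\theta F^V+O(1),\qquad
\|\nabla F^V\|_{j,\infty}\lesssim\tau .
\end{equation}

The Vlasov equation with the field $V+w$ becomes
$(\D+\e^5\mathfrak r\cdot\nabla)F=K[w]\cdot\nabla F$. The vector field $K[w]$ is the
pull-back of a divergence free field with no position component. Therefore
\begin{equation}\label{K}
K[w]=\kappa\,\mathbf M(t,z)\,w(t,X),\qquad K[w]\cdot\nabla X=0,\qquad
|\dv K[w]|\lesssim\kappa|w(t,X)|,
\end{equation}
with a regular matrix $\mathbf M$. We include in $\mathbf M$ an invariant cutoff
$\chi_\Bb$, supported in the interior of $\Bb$ and equal to one on an invariant
neighborhood of $\operatorname{supp}F^{in}$. By (H2),
$\|K[w]\|_{j,q}\lesssim\kappa\|w\|_{W^{j,q}_\e}$.

\subsection{Decay of Correlations}

A \emph{profile} is a function $\mathbf a(y,z)$ on $\R^3\times\Bb$, supported in $z$
within $\operatorname{supp}\chi_\Bb$. We set
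\[
\pn{\mathbf a}_j^2=\int\|\mathbf a(y,\cdot)\|_{C^j}^2\,dy .
\]
A time dependent profile \emph{represents} the function
$a(t,z)=\mathbf a(t,\bar X(t,z),z)$. By (H2), $\|a(t)\|_{L^2}\lesssim\pn{\mathbf a(t)}_0$.
Since $\bar X$ is invariant, $\mathbf a_m$ represents $a_m$. Also
$\sum_m\pn{\mathbf a_m}_4\lesssim\pn{\mathbf a}_6$.

For instance, $K[w]$ is represented by $\kappa\mathbf M\,w(t,y+\e h)$. By Sobolev's
inequality in $z$, the norm $\pn\cdot_8$ of this profile is $O(\|w\|_{H^k_\e})$.

\begin{lemma}[Phase mixing]\label{mix}
Let $0\le s\le t\le T$ and $m\in\mathbb Z\setminus\{0\}$. Let $(t_1,t_2)$ be $(0,s)$,
$(0,t)$ or $(s,t)$. If one of the profiles $\mathbf a,\mathbf a'$ vanishes on the axis,
then
\begin{equation}\label{corr}
\Big|\int e^{im(S(t_2)-S(t_1))/\e}\,\mathbf a(\bar X(s),z)\,\mathbf a'(\bar X(t),z)\,dz\Big|
\lesssim\Big(1+\frac{t_2-t_1}\e\Big)^{-2}\pn{\mathbf a}_4\pn{\mathbf a'}_4 .
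\end{equation}
Consequently, if $\mathbf a$ represents $a$ and $I\subset[0,T]$ is an interval, then
\begin{equation}\label{xray}
\Big\|\int_Ia^{\ne}(t,\Ro_tz)\,dt\Big\|_{L^2_z}
\lesssim\e^{1/2}\Big(\int_I\pn{\mathbf a(t)}_6^2\,dt\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate first over rotations. This replaces $\mathbf a(y,z)\mathbf a'(y',z)$ by a
function of $(y,y',\zeta)$ that vanishes at $\varrho=0$. Its $C^2$ norm in $\zeta$ is
$O(\|\mathbf a(y)\|_{C^4}\|\mathbf a'(y')\|_{C^4})$.

Pass to the coordinates $(y,u,\varrho)$ of (H1). By \eqref{line}, both $y=\bar X(s)$ and
$y'=\bar X(t)$ are independent of $\varrho$. The phase is $m(t_2-t_1)/\e$ times a smooth
function whose $\varrho$-derivative does not vanish. Integrate by parts twice in
$\varrho$. The first boundary term is zero, and the second has the required size. What
remains is
\[
\iint\|\mathbf a(y)\|_{C^4}\,\|\mathbf a'(\Gamma^{(t-s)u}y)\|_{C^4}\,dy\,du
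\]
over a bounded set. The Cauchy--Schwarz inequality gives \eqref{corr}.

Next, $a^{\ne}(t,\Ro_tz)=\sum_{m\ne0}e^{imS(t)/\e}a_m(t,z)$. For each $m$, expand the
square of the $L^2$ norm of the time integral and apply \eqref{corr} with
$(t_1,t_2)=(s,t)$. The kernel $(1+|t-s|/\e)^{-2}$ has mass $O(\e)$. Schur's test and a
summation over $m$ give \eqref{xray}.
\end{proof}

\subsection{The Linear Response}

We estimate moments by duality. Fix $t_*\le T$. For $W$ represented by $\mathbf W$, put
\[
\tn W^2=\int_0^{t_*}\big(\pn{\mathbf W}_8^2+\pn{\e\nabla_y\mathbf W}_8^2\big)dt,\qquad
\Psi(s,z)=\int_s^{t_*}W(t,\Ro_t\Ro_s^{-1}z)\,dt .
\]
Then $\D\Psi=-W$ and $\|\Psi(s)\|_{L^2}\lesssim\tn W$. If $g(0)=0$, we have
\begin{equation}\label{dual}
\iint gW=\iint(\D g)\,\Psi ,
\end{equation}
where $\iint$ denotes the integral over $[0,t_*]\times\Bb$.

A test function $W(t,x,\xi)$ in the physical variables is pulled back by $\Z_t$ and
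multiplied by $\chi_\Bb$ and by the Jacobian. The result has a profile, obtained by
writing $y+\e h$ for $x$, and $\tn W\lesssim\|W\|_{L^2_tH^k_\xi H^k_\e}$. Bounds on
\eqref{dual} therefore control $g$ in $L^2_tH^{-k}_\xi H^{-k}_\e$.

We shall need the gradient of $\Psi^{\ne}$. Let $(q_0,\dots,q_3)=(S,\bar X)$. Let
$W^0=\partial_\theta W$, and for $i=1,2,3$ let $W^i$ be represented by
$\e\partial_{y_i}\mathbf W$. Set
\[
Y^i(s',z)=\int_{s'}^{t_*}(W^i)^{\ne}(t,\Ro_tz)\,dt .
\]
The chain rule and the identity $q_i(t)=q_i(s)+\int_s^t\partial_tq_i(s')\,ds'$ give
\begin{equation}\label{gradPsi}
\nabla\Psi^{\ne}(s)=\frac1\e\sum_{i=0}^3\int_s^{t_*}\!\nabla\partial_tq_i(s')\;
Y^i(s')\circ\Ro_s^{-1}\,ds'
+\frac1\e\sum_{i=1}^3\nabla\bar X_i(s)\;Y^i(s)\circ\Ro_s^{-1}+O_{L^2}(\tn W).
\end{equation}
By \eqref{xray},
\begin{equation}\label{half}
\|Y^i(s')\|_{L^2}\lesssim\e^{1/2}\tn W,\qquad
\|\nabla\Psi^{\ne}(s)\|_{L^2}\lesssim\e^{-1/2}\tn W .
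\end{equation}

\begin{proposition}[Uniform bound on the echo]\label{linear}
Let $\D g=K[w]\cdot\nabla F^V$ and $g(0)=0$, where $w$ vanishes for $t>\delta$. With all
time norms taken on $(0,t_*)$,
\begin{align}
\Big|\iint gW\Big|&\lesssim\big(\|w\|_{L^1H^k_\e}+\delta\,\|w\|_{L^2H^k_\e}\big)\tn W,
\label{lin1}\\
\|\av g\|_{L^\infty_tL^2}&\lesssim\e^{-1/2}\|w\|_{L^2H^k_\e}.\label{lin2}
\end{align}
\end{proposition}

\begin{proof}
Write $K=K[w]$ and $a=K\cdot\nabla S$. The profile of $a(s)$ is
$O(s\|w(s)\|_{H^k_\e})$. Call a term harmless if it is
$O(\|w\|_{L^1H^k_\e}\tn W)$. By \eqref{gradF} and \eqref{dual}, up to a harmless term,
\[
\iint gW=-\frac1\e\int_{0<s<t<t_*}\int\partial_\theta\hat F(z)\,a(s,\Ro_sz)\,W(t,\Ro_tz)
\,dz\,ds\,dt .
\]
Split $a=\av a+a^{\ne}$ and $W=\av W+W^{\ne}$.

The pair $(\av a,\av W)$ contributes zero, because $\partial_\theta\hat F$ has zero mean.
For $(\av a,W^{\ne})$, expand $W^{\ne}$ in harmonics and use \eqref{corr} with
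$(t_1,t_2)=(0,t)$. For $(a^{\ne},\av W)$, do the same with $(0,s)$. The resulting kernels
are $\frac s\e(1+\frac t\e)^{-2}$ and $\frac s\e(1+\frac s\e)^{-2}$. Both are bounded, so
these two terms are harmless.

It remains to treat $(a^{\ne},W^{\ne})$. For the part of $W$ supported in $t\ge\delta$,
the two time integrals factorize. Two applications of \eqref{xray} give the bound
$\delta\|w\|_{L^2H^k_\e}\tn W$. We may thus assume $t_*\le\delta$. Since
$a^{\ne}=K^{\ne}\cdot\nabla S$, the term equals, up to harmless ones,
\[
\iint(K^{\ne}\cdot\nabla F^V)\,\Psi^{\ne}
=-\iint F^V\big(K^{\ne}\cdot\nabla\Psi^{\ne}+\Psi^{\ne}\dv K^{\ne}\big).
\]
The divergence term is harmless by \eqref{K}. Insert \eqref{gradPsi}. Its second sum is
harmless too, since \eqref{K} gives $K^{\ne}\cdot\nabla\bar X=-\e(K\cdot\nabla h)^{\ne}$.
After the substitution $z\mapsto\Ro_sz$, the first sum contributes
\[
-\frac1\e\sum_{i=0}^3\int_0^{t_*}\!\!\int\hat F(z)
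\Big(\int_0^{s'}\big(K(s)\cdot\nabla\partial_tq_i(s')\big)^{\ne}(\Ro_sz)\,ds\Big)
Y^i(s',z)\,dz\,ds' .
\]
By \eqref{xray} and \eqref{half}, this is $O(\delta\|w\|_{L^2H^k_\e}\tn W)$, which proves
\eqref{lin1}.

Finally, up to $O(\|w\|_{L^1L^2})$ in $L^2$, the function $\av g(t)$ is the mean of
$-\e^{-1}\partial_\theta\hat F\int_0^ta^{\ne}(s,\Ro_s\,\cdot)\,ds$. So \eqref{lin2} follows
from \eqref{xray}.
\end{proof}

\subsection{Weighted Transport Estimates}

\begin{lemma}\label{transport}
Let $\D g=K\cdot\nabla g+f$, with $g$ supported in the interior of $\Bb$.
\begin{itemize}
\item[(i)] If $j\ge1$ and $\|K\|_{j,\infty}\lesssim\e$, then
$\|g(t)\|_{j,\infty}\lesssim\|g(0)\|_{j,\infty}+\int_0^t\|f\|_{j,\infty}$. For $j=1$, the
same holds for the seminorm $\|\partial_\theta g\|_{L^\infty}+\|\e\nabla g\|_{L^\infty}$.
\item[(ii)] If $N\ge3$ and $K=K'+K''$ with
$\|K'\|_{N,\infty}+\|K''\|_{N-2,\infty}\lesssim\e$, then
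\[
\|g(t)\|_{N,2}\lesssim\|g(0)\|_{N,2}
+\int_0^t\big(\|f\|_{N,2}+\e^{-1}\|K''\|_{N,2}\|g\|_{2,\infty}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Form the monomials $P=(\e\nabla)^\beta\partial_\theta^l$ using
$\partial_{\eta_1}\pm i\partial_{\eta_2}$ in place of
$\partial_{\eta_1},\partial_{\eta_2}$. Then $[P,\partial_\theta]=inP$ for an integer $n$.
Hence $[P,\D]$ equals $in\e^{-1}(\partial_tS)P$, plus monomials of positive order at most
that of $P$ with bounded coefficients. The large term is a purely imaginary potential, so
it does not affect $|Pg|$.

If $P$ has order $j$, each term of $[P,K\cdot\nabla]g$ is $\e^{-1}$ times a weighted
derivative of $K$ of some order $j'\le j$, times one of $g$ of order between $1$ and
$\min(j,j+1-j')$. Integration along characteristics and Gr\"onwall's lemma give (i). For
(ii), use the $L^2$ energy identity, noting that $\dv K=O(1)$. Place the derivative of
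$K''$ in $L^\infty$ if $j'\le N-2$, and in $L^2$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s:proof}

\subsection{The Approximate Solution}

Let $V^\flat=\e\,(\El(tb(x)/\e,x),0)$. Fix $\alpha=\frac{11}4-\frac1{100}$ if (H3) holds,
and $\alpha=\frac52$ otherwise.

\begin{proposition}[Approximation including the initial layer]\label{approx}
There is a field $V=\bar U+\e U_1+\e^2U_2$, with $U_1$ as in Theorem \ref{th1} and $U_2$
bounded in $C_c^\infty$, and there is a field $V^\sharp$, with the following properties.
Define $F^\sharp$ and $r$ by
\[
\D F^\sharp=K[V^\sharp]\cdot\nabla F^V,\quad F^\sharp(0)=0,\qquad
r=\Pm(V+V^\sharp)-J[F^V+F^\sharp].
\]
Then $(V+V^\sharp)(0)=U^{in}+O(\e^3)$ in $C^\infty$, and for every $j$,
\begin{gather}
\|V^\sharp\|_{W^{j,\infty}_\e}\lesssim\e\tau^{-5/2},\qquad
\|V^\sharp-V^\flat\|_{W^{j,\infty}_\e}\lesssim\min(\e^2\tau^{-1/2},\e\tau^{-5/2}),
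\label{sharp}\\
\|F^\sharp\|_{j,\infty}\lesssim\e^2,\qquad
\|r\|_{L^1H^j_\e}\lesssim\e^\alpha,\qquad
\|r\|_{L^1W^{j,\infty}_\e}\lesssim\e^2.\label{residual}
\end{gather}
\end{proposition}

\begin{proof}
Assume (H3) for the moment. We work with an arbitrary $V'$ and choose it at the end.

\smallskip\noindent
\textbf{Step 1: The oscillating current.} By (H2), for $a$ compactly supported in the
interior of the domain of $\varphi$, and for $|\lambda|\ge1$,
\begin{align}
\Big|\int e^{i\lambda\varphi}a\,d\eta\Big|&\lesssim
|\lambda|^{-5/2}\|a\|_{C^k}+|\lambda|^{-3/2}\sup_{\rm axis}|a|,\label{sp1}\\
\Big|\int e^{i\lambda\varphi}a\,d\eta\Big|&\lesssim|\lambda|^{-1}\|a\|_{C^1}.\label{sp2}
\end{align}
The first bound is the stationary phase expansion \cite[Theorem 7.7.5]{Ho}. The second
follows from one integration by parts along
$\nabla_\eta\varphi/|\nabla_\eta\varphi|^2$, whose divergence is integrable in dimension
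three.

By Lemma \ref{filter}(ii), $S\circ\Z_t^{-1}-t\varphi$ is $\e$ times a regular function.
Therefore
\[
J[F^V]=J[\av{\hat F}]+J^{osc},\qquad
J^{osc}=\sum_{m\ne0}\int e^{-imt\varphi/\e}a^{(m)}(t,x,\eta)\,d\eta ,
\]
where the amplitudes $a^{(m)}$ are regular and decrease rapidly in $m$. They are $O(\e)$
on the axis, because $\hat F_m$ vanishes there and $\Z_t^{-1}$ sends the axis to within
$O(\e)$ of itself. At $t=0$ they equal $vF^{in}_m$, up to $\e$ times regular functions.
Since $\e\tau\lesssim1$, \eqref{sp1} gives
\begin{equation}\label{Josc}
\|J^{osc}(t)\|_{W^{j,\infty}_\e}\lesssim\tau^{-5/2}.
\end{equation}
The same bound holds with any smooth weight in place of $v$.

\smallskip\noindent
\textbf{Step 2: The layer.} We have
$\Pm(e^{-imt\varphi/\e}c)=e^{-imt\varphi/\e}(-im\e^{-1}\Lambda c+\Pm c)$. The symmetric
matrix $\Lambda$ has eigenvalues $\partial_t(t\varphi)$ and
$\partial_t(t\varphi)\pm|\nabla_x(t\varphi)|$, so it is invertible by (H3). Put
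\[
c^{(m)}=(-im\Lambda)^{-1}a^{(m)},\qquad d^{(m)}=(im\Lambda)^{-1}\Pm c^{(m)},\qquad
V^\sharp=\e\sum_{m\ne0}\int e^{-imt\varphi/\e}\big(c^{(m)}+\e d^{(m)}\big)\,d\eta .
\]
From \eqref{sp1} we obtain the first bound in \eqref{sharp}, together with
\begin{equation}\label{PV}
\|\Pm V^\sharp-J^{osc}\|_{W^{j,\infty}_\e}\lesssim\e^2\tau^{-3/2}.
\end{equation}
The bound on $F^\sharp$ follows from \eqref{gradF} and Lemma \ref{transport}, because
$\int\e\tau^{-3/2}dt\lesssim\e^2$.

Expanding \eqref{layer} in harmonics gives
\[
\El(\sigma,x)=\sum_{m\ne0}\int e^{-im\sigma/\gamma}(-im\Omega)^{-1}vF^{in}_m\,d\eta .
\]
By stationary phase, $\El$ and all its derivatives are $O((1+|\sigma|)^{-5/2})$. Since
$\Lambda=\Omega$ at $t=0$, we also have
\[
V^\sharp(0)=V^\flat(0)+\e^2u_2[V'],\qquad u_2\text{ regular}.
\]

For $t\le\sqrt\e$, write $t\varphi/\e=t\Omega/\e+(t^2/\e)\psi$ with $\psi$ smooth. Then
$\e^{-1}(V^\sharp-V^\flat)$ is a sum of integrals with phases $-mt\Omega/\e$. Their
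amplitudes are $O(t^2/\e+t+\e)=O(\e\tau^2)$ in $C^\infty$, and $O(\e)$ on the axis.
Stationary phase bounds $V^\sharp-V^\flat$ by $\e^2\tau^{-1/2}$. For $t\ge\sqrt\e$ we have
$\e\tau^{-5/2}\lesssim\e^2\tau^{-1/2}$. This completes the proof of \eqref{sharp}.

\smallskip\noindent
\textbf{Step 3: The current created by the layer.} We claim that there is a regular
$j_3[V']$ such that
\begin{equation}\label{feedback}
\|J[F^\sharp]-\e^2j_3\|_{L^1H^{-k}_\e}\lesssim\e^{11/4}|\log\e| .
\end{equation}
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Write
$V^\sharp=\chi(t/\sqrt\e)V^\flat+V^{tail}$, and split $F^\sharp$ accordingly.

The field $V^{tail}$ obeys the second bound in \eqref{sharp}, so its norm in $L^1H^k_\e$
is $O(\e^{11/4})$. Cut it into pieces supported in $[0,\e]$ and in the intervals
$[\delta/2,\delta]$, $\delta=2^n\e$, and apply \eqref{lin1} to each piece. The current of
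the corresponding part of $F^\sharp$ is bounded in $L^2H^{-k}_\e$ by a multiple of
\[
\e^{11/4}+\sum_\delta\min(\e^{5/2}\delta,\ \e^{7/2}\delta^{-1})\lesssim\e^{11/4}.
\]

The other part of $F^\sharp$ is $G(t)\circ\Ro_t^{-1}$, where
\[
G(t,z)=\int_0^t\chi(s/\sqrt\e)\,(K[V^\flat]\cdot\nabla F^V)(s,\Ro_sz)\,ds .
\]
Let $G_\infty$ be the value of $G$ for $t\ge2\sqrt\e$. The integrand has the form
\[
\e\,\chi(s/\sqrt\e)\,\big(Q+\tfrac s\e Q'\big)(\vartheta,s,z)\;\El(\sigma',X'),
\]
with $\vartheta=S(s,z)/\e$, $X'=X(s,R_\vartheta z)$ and $\sigma'=sb(X')/\e$. The
coefficients $Q,Q'$ are regular and periodic in $\vartheta$.

Take $\sigma=sb(x)/\e$ as the variable of integration, $x$ being the position component of
$z$. Since $S=sb(x)/\gamma+O(s^2)$ and $\bar X=x+O(s)$, there are regular functions
$\psi_i$ such that
\[
\vartheta=\frac\sigma\gamma+\frac{s^2}\e\psi_1(s,z),\qquad
\sigma'=\sigma+\frac{s^2}\e\psi_2(s,z)+s\,\psi_3(\vartheta,s,z).
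\]
At fixed $\sigma$, the quantities $s$ and $s^2/\e\le4$ have bounded $x$-derivatives of all
orders. Thus $x$-derivatives and $\partial_\theta$ cost nothing, while an $\eta$-derivative
costs a factor $1+\sigma$. The integrand is $O(\e(1+\sigma)^{-3/2})$, with
$ds=\e\,d\sigma/b$ and $\sigma\lesssim\e^{-1/2}$. It follows that
\[
\partial_x^\beta G_\infty=O(\e^2),\qquad
\nabla\partial_\theta^lG_\infty=O(\e^{7/4}),\qquad
G(t)-G_\infty=O(\e^2\tau^{-1/2})\,\mathbf 1_{t\le2\sqrt\e}.
\]
The same computation shows that $\e^{-2}\partial_x^\beta G_\infty$ is Lipschitz in $V'$.

The difference $G-G_\infty$ contributes $O(\e^{11/4})$ to \eqref{feedback}. By
\eqref{sp2}, applied to each harmonic, the current of $G_\infty^{\ne}\circ\Ro_t^{-1}$ is
$O(\e^{7/4}\tau^{-1})$. It contributes $O(\e^{11/4}|\log\e|)$.

There remains $j_3:=\e^{-2}J[\av{G_\infty}]$. By (H2), the map
$z=(x',\eta')\mapsto(X(t,z),\eta')$ is an embedding. Changing variables, we get
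\[
j_3(t,x)=\int\mathsf k(t,x,\eta')\;\e^{-2}\av{G_\infty}\big(x'(t,x,\eta'),\eta'\big)\,d\eta',
\]
with $\mathsf k$ and $x'$ regular. Derivatives in $(t,x)$ produce only $x$-derivatives of
$G_\infty$. Hence $j_3$ is regular, and \eqref{feedback} is proved.

\smallskip\noindent
\textbf{Step 4: Choice of $V$.} Solve successively
\begin{align*}
\Pm U_1&=\mathcal LU_1+j_1, & U_1(0)&=-(\El(0,\cdot),0),\\
\Pm U_2&=\mathcal LU_2+(j_2+j_3)[U_1], & U_2(0)&=-u_2[U_1],
\end{align*}
and take $V'=U_1+\e U_2$. Recall that $j_2$, $j_3$ and $u_2$ are Lipschitz in $V'$. So the
initial data match up to $O(\e^3)$, and Lemma \ref{filter}(iii) gives
\[
r=(\Pm V^\sharp-J^{osc})+(\e^2j_3[V']-J[F^\sharp])+O(\e^3)\quad\text{in }C^\infty .
\]
The first bracket is $O(\e^3)$ in $L^1W^{j,\infty}_\e$ by \eqref{PV}. The second is
$O(\e^2)$ in every $W^{j,\infty}_\e$ and satisfies \eqref{feedback}. Interpolation between
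$H^{-k}_\e$ and $H^{j'}_\e$, with $j'$ large, yields \eqref{residual}.

If (H3) fails on $[0,T]$, it still holds on some interval $[0,2T_1]$. Multiply $V^\sharp$
by $\chi(t/T_1)$. This preserves \eqref{sharp}, and by \eqref{Josc} it adds $O(\e^{5/2})$
to $r$ in every $W^{j,\infty}_\e$.
\end{proof}

\subsection{The Moments of the Error}

Write the exact solution as $U=V+V^\sharp+w$ and $F=F^V+F^\sharp+g$. Then $g(0)=0$,
$w(0)=O(\e^3)$ in $C^\infty$, and
\begin{equation}\label{error}
\Pm w=J[g]-r,\qquad \D g=K[w]\cdot\nabla F^V+K[w]\cdot\nabla g+f,
\end{equation}
where
\begin{align*}
f&=K[w]\cdot\nabla F^\sharp+(K[V^\sharp]-\e^5\mathfrak r)\cdot\nabla g+f^*,\\
f^*&=K[V^\sharp]\cdot\nabla F^\sharp-\e^5\mathfrak r\cdot\nabla(F^V+F^\sharp).
\end{align*}
By Proposition \ref{approx}, $\int_0^T\|f^*\|_{j,\infty}\,dt\lesssim\e^3$ for every $j$.

Fix $N$ such that $(k+2)/(k+N)\le1/100$, and set
\[
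\nu(t)=\|w(t)\|_{H^N_\e},\qquad \mu(t)=\|g(t)\|_{H^{-k}_\xi H^{-k}_\e},
\]
the second norm being taken in the physical variables. We work on an interval
$[0,T']\subset[0,T]$ on which the solution exists and
\begin{equation}\label{boot}
\kappa\sup_{[0,T']}\nu\le\e^{5/2},\qquad \kappa\|w\|_{L^1(0,T';L^\infty)}\le\e^{3/2}.
\end{equation}
Then $\|K[w]\|_{N-2,\infty}\lesssim\e$. Up to rotations, the characteristics move by
$O(\e)$ in the variable $z$, so the support of $F$ stays where $\chi_\Bb=1$. The two parts
of Lemma \ref{transport} give in turn
\begin{equation}\label{crude}
\|g(t)\|_{2,\infty}\lesssim1,\qquad
\|g(t)\|_{N,2}\lesssim\e^{-1}\int_0^t\nu+\e^3 .
\end{equation}
The moments of $g$ do not suffer the loss $\e^{-1}$.

\begin{lemma}[Nonlinear bound on the moments]\label{moments}
For all $t_*\le T'$, we have $\int_0^{t_*}\mu^2\lesssim\int_0^{t_*}\nu^2+\e^6$.
\end{lemma}

\begin{proof}
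Let $\N=\|\nu\|_{L^2(0,t_*)}+\e^3$ and $K=K[w]$. We must prove that
$|\iint gW|\lesssim\N$ whenever $\tn W=1$.

We have $\|K\|_{L^1L^\infty}\lesssim\e^{3/2}$ and
$\|K[V^\sharp]\|_{L^1L^\infty}\lesssim\e^2$. On $[0,t_*]$, \eqref{error} and \eqref{crude}
therefore give
\begin{gather}
\|g\|_{L^2}+\|\e\nabla g\|_{L^2}\lesssim\e^{-1}\N,\qquad
\|f\|_{L^1L^2}\lesssim\N,\label{b1}\\
\|g\|_{L^\infty}+\|\D g\|_{L^1L^\infty}\lesssim\e^{1/2}.\label{b2}
\end{gather}
In particular $\|K\cdot\nabla g\|_{L^1L^2}\lesssim\e^{-1/2}\N$. Together with
\eqref{lin2}, this yields
\begin{equation}\label{b3}
\|\av g\|_{L^2}\lesssim\e^{-1/2}\N .
\end{equation}

Insert \eqref{error} into \eqref{dual}. The term $K\cdot\nabla F^V$ contributes $O(\N)$ by
\eqref{lin1} with $\delta=T$, and $f$ contributes $O(\N)$ by \eqref{b1}. The quadratic
term is
\[
\iint(K\cdot\nabla g)\Psi
=-\iint g\,\big(\Psi\dv K+K\cdot\nabla\Psi^{\ne}\big)-\iint g\,K\cdot\nabla\av\Psi .
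\]
By \eqref{K}, \eqref{half} and \eqref{b1}, the first integral on the right is
$O(\e^{-1}\N\cdot\e^{3/2}\cdot\e^{-1/2})=O(\N)$.

For the second, write $K\cdot\nabla\av\Psi=a\cdot P$, with $a=K\cdot\nabla\zeta$ and
$P=\partial_\zeta\av\Psi$. The function $P$ is invariant and vanishes at $t_*$. Since
$\partial_t\av\Psi=-\av W$,
\[
\|P\|_{L^\infty_tL^2}+\|\partial_tP\|_{L^1L^2}\lesssim\e^{-1}.
\]
The mean of $a$ interacts only with the mean of $g$. By \eqref{b3},
\[
\Big|\iint g\,\av a\cdot P\Big|=\Big|\iint\av g\,\av a\cdot P\Big|
\lesssim\e^{-1/2}\N\cdot\e^{3/2}\cdot\e^{-1}=\N .
\]
Finally, solve $\D Y=a^{\ne}$ with $Y(0)=0$. By \eqref{xray},
$\|Y\|_{L^2}\lesssim\e^{1/2}\N$. An integration by parts and \eqref{b2} give
\[
\Big|\iint g\,a^{\ne}\cdot P\Big|=\Big|\iint Y\cdot(P\,\D g+g\,\partial_tP)\Big|
\lesssim\e^{1/2}\N\cdot\e^{1/2}\cdot\e^{-1}=\N .\qedhere
\]
\end{proof}

\subsection{Transfer of Derivatives}

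Lemma \ref{moments} controls only a negative Sobolev norm of the current. We now recover
all $N$ derivatives of the field.

\begin{lemma}[Smoothing of the field]\label{smooth}
For all $t\le T'$, we have $\nu(t)\lesssim\e^\alpha+\int_0^t(\mu+\nu)$.
\end{lemma}

\begin{proof}
Let $\mathsf d(t)=\e^3+\int_0^t(\mu+\nu)$ and $w=(w_E,w_B)$. In the physical variables,
\begin{gather}
(\partial_t+v\cdot\nabla_x)g=\dv_\xi\big(\e^{-1}(v\times\Be)\,g+\mathcal H\big)+f^*,
\label{phys}\\
\mathcal H=\kappa(E+v\times B)\,g+\kappa(w_E+v\times w_B)(F^V+F^\sharp).\nonumber
\end{gather}
The product rule, \eqref{boot} and \eqref{crude} give
$\|\mathcal H\|_{L^2_\xi H^N_\e}\lesssim\|g\|_{N,2}+\nu$. Consequently,
\begin{equation}\label{lower}
\e\|g(t)\|_{N,2}+\e\int_0^t\big(\|g\|_{N,2}+\|\mathcal H\|_{L^2_\xi H^N_\e}
+\|f^*\|_{N,2}\big)\lesssim\mathsf d(t).
\end{equation}

Let $|D|=(-\Delta_x)^{1/2}$. For a smooth weight $a(x)$, put
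\[
\mathcal W[a](t)=\int_0^te^{\pm i(t-t')|D|}(ag)(t')\,dt'.
\]
We claim that, for every $a$ and every integer $s\in[-k,N]$, the norm of
$\mathcal W[a](t)$ in $H^{-2k-s}_\xi H^s_\e$ is $O(\mathsf d(t))$. For $s=-k$ this follows
from the definition of $\mu$. Assume the claim for some $s<N$. Since $g(0)=0$,
\[
(\pm i|D|+v\cdot\nabla_x)\,\mathcal W[a]
=\int_0^te^{\pm i(t-t')|D|}(\partial_t+v\cdot\nabla_x)(ag)\,dt'-ag .
\]
Multiply by $\e$ and use \eqref{phys}. On the right side we find
$\dv_\xi(v\times\mathcal W[a\Be])$, which the induction hypothesis controls in
$H^{-2k-s-1}_\xi H^s_\e$. All other terms are controlled by \eqref{lower}.

On the momentum support, $|v|$ stays away from $1$. There the symbol of
$|D|(\pm i|D|+v\cdot\nabla_x)^{-1}$ is bounded, together with all its $\xi$-derivatives.
Hence $\e|D|\mathcal W[a]$ is $O(\mathsf d)$ in $H^{-2k-s-1}_\xi H^s_\e$, which proves the
claim for $s+1$.

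Write $e^{t\mathcal A}=\Pi_0+\sum_\pm e^{\pm it|D|}\Pi_\pm$, where the $\Pi$'s are Fourier
multipliers of order zero and $\Pi_0$ projects onto gradients. In Duhamel's formula for
$w$, the terms $w(0)$ and $r$ contribute $O(\e^\alpha)$. The contribution of
$\Pi_\pm J[g]$ is $O(\mathsf d)$, by the claim with $a=1$ tested against $v$. Integrating
\eqref{phys} in $\xi$ gives
\begin{equation}\label{long}
\int_0^t\Pi_0J[g]\,dt'=\nabla\Delta^{-1}\Big(\int_0^t\rho[f^*]\,dt'-\rho[g](t)\Big).
\end{equation}
At frequencies below $1/\e$, the left side is $O(\int_0^t\mu)$ in $H^N_\e$. At frequencies
above $1/\e$, the right side is $O(\mathsf d)$ in $H^N_\e$, by \eqref{lower}.
\end{proof}

\subsection{Uniform Lower Bound on the Time of Existence}

Lemmas \ref{moments} and \ref{smooth} give
$\nu(t)^2\lesssim\e^{2\alpha}+\int_0^t\nu^2$. By Gr\"onwall's lemma and \eqref{crude},
\begin{equation}\label{final}
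\sup_{[0,T']}\nu+\|\mu\|_{L^2(0,T')}\lesssim\e^\alpha,\qquad
\|g\|_{N,2}\lesssim\e^{\alpha-1},\qquad
\|w\|_{W^{1,\infty}_\e}\lesssim\e^{\alpha-3/2}.
\end{equation}
If $\kappa\le\e$, this improves both inequalities in \eqref{boot} for small $\e$, even
with $\alpha=5/2$.

Now let $\kappa$ be arbitrary and assume (H3), so that $\alpha=2.74$. The first inequality
in \eqref{boot} is improved by \eqref{final}. For the second, interpolate between
$H^{-k}_\e$ and $H^N_\e$. By the choice of $N$,
\[
\|\rho[g]\|_{L^2H^2_\e}+\|J[g]\|_{L^2H^2_\e}\lesssim\e^{\alpha-1/100}=\e^{2.73}.
\]
We use the Strichartz estimate
$\|e^{\pm it|D|}\phi\|_{L^3_tL^6_x}\lesssim\|\phi\|_{\dot H^{2/3}}$ from \cite{GV}.
Bernstein's inequality and a dyadic summation give
\[
\|e^{\pm it|D|}\phi\|_{L^3_tL^\infty_x}\lesssim\e^{-7/6}\|\phi\|_{H^2_\e},\qquad
\|\nabla\Delta^{-1}\phi\|_{L^\infty}\lesssim\e^{-1/2}\|\phi\|_{H^1_\e}.
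\]
The first bound shows that $\|\Pi_\pm w\|_{L^1L^\infty}\lesssim\e^{2.73-7/6}$. By the
second, \eqref{long} is $O(\e^2)$ in $L^1L^\infty$. Also $\Pi_0w(0)=O(\e^3)$ in
$L^\infty$. Since $\Pi_0$ is bounded on $L^{12}$, \eqref{residual} gives
\[
\|\Pi_0r\|_{L^1L^\infty}\lesssim\e^{-1/4}\|r\|_{L^1W^{1,12}_\e}\lesssim\e^{7/4}.
\]
Altogether $\|w\|_{L^1L^\infty}\lesssim\e^{1.56}$, which improves the second inequality in
\eqref{boot} for small $\e$.

In both cases \eqref{boot} holds strictly for small $T'$, and it can never become an
equality. For fixed $\e$, \eqref{final} bounds the $H^N$ norm of the solution, and the
support is bounded. The solution therefore exists on $[0,T]$ and satisfies \eqref{final}
there.

It remains to read off the estimates. Since $\alpha\ge5/2$, \eqref{sharp} and
\eqref{final} show that $V^\sharp+w=O(\e)$ in $W^{1,\infty}_\e$. This bounds
$\e^{-1}(U-\bar U)$ and $\nabla_xU$, and Maxwell's equations then bound $\partial_tU$. This
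is \eqref{main1}. When $\alpha=2.74$ we have $w=O(\e^{1.24})$ and
$V^\sharp-V^\flat=O(\e^2)$, whence \eqref{main4}. Estimate \eqref{main3} follows from
Lemma \ref{filter}(iii), from \eqref{Josc}, and from $\|F^\sharp+g\|_{L^2}\lesssim\e$.

Finally, $\D F=(K[V^\sharp+w]-\e^5\mathfrak r)\cdot\nabla F$, and this vector field is
$O(\e)$ in the norm $\|\cdot\|_{1,\infty}$. Lemma \ref{transport}(i) gives
\[
\|\partial_\theta F\|_{L^\infty}+\|\e\nabla F\|_{L^\infty}
\lesssim\e+\|\partial_\theta F^{in}\|_{L^\infty}.
\]
The equation then bounds $\e\partial_tF$ by the same quantity, and \eqref{main2} follows.
The proof of Theorem \ref{th3} is complete.\qed

\section{Appendix: Proof of Lemma \ref{filter}}

The construction is the classical normal form for nearly periodic systems \cite{Kr}. Write
$V=\bar U+\lambda V'$ and treat $\e$ and $\lambda$ as independent small parameters. We work
on a fixed large ball.

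\smallskip\noindent
\textbf{Step 1: Normal form.} Suppose that $L_V$ has been brought to the form
\[
\partial_t+\e^{-1}\Omega\partial_\theta+A^*+\e^j\Theta,
\]
where $A^*$ commutes with rotations. Initially $j=0$, $A^*=0$ and $\Theta=A[V]$.

Let $\Xi'$ be the vector field of zero mean with
$[\partial_\theta,\Xi']=\Theta^{\ne}/\Omega$. The function $\Xi'\cdot\nabla\Omega$ has zero
mean, so there is a smooth $c$ with $\Omega\,\partial_\theta c=\Xi'\cdot\nabla\Omega$. Then
$\Xi=\Xi'+c\,\partial_\theta$ satisfies $[\Omega\partial_\theta,\Xi]=\Theta^{\ne}$. Pulling
back by the time-one flow of $\e^{j+1}\Xi$ replaces $\e^j\Theta$ by
$\e^j\av\Theta+O(\e^{j+1})$.

After five steps we obtain a map $\mathcal T_t=\mathrm{id}+O(\e)$ which pulls $L_V$ back
to the form above with $j=5$ and $A^*=\av{A[V]}+O(\e)$. All these objects are smooth in
$(t,z,\e,\lambda)$.

\smallskip\noindent
\textbf{Step 2: The slow flow.} Let $\Phi_t$ be the flow of $A^*$. It commutes with
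rotations, and $\zeta\circ\Phi_t=\bar\zeta(t)+O(\e+\lambda)$. Pulling back by $\Phi_t$
gives $\partial_t+\e^{-1}(\Omega\circ\Phi_t)\partial_\theta+O(\e^5)$.

Now take $\lambda=\e$. Then $\Omega\circ\Phi_t=\partial_tS+\e\,\partial_tS_1$, where $S_1$
is invariant, bounded in $C^\infty$, and zero at $t=0$. The map
\[
\Z_t(z)=\mathcal T_t\big(\Phi_t(R_{S_1(t,z)}z)\big)
\]
satisfies (i) and (ii). The construction uses only differentiation, averaging and the
solution of ordinary differential equations. It is therefore smooth in any additional
parameter entering $V'$, which gives the Lipschitz dependence on $V'$.

\smallskip\noindent
\textbf{Step 3: The mean current.} The rotation by $S_1$ does not affect invariant
functions, so
\[
\av{\hat F}\circ\Z_t^{-1}=\av{F^{in}\circ\mathcal T_0}\circ\Phi_t^{-1}\circ\mathcal T_t^{-1}.
\]
The right side is smooth in $(\e,\lambda)$. At $\e=0$ it is the solution of \eqref{limit}
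driven by $\bar U+\lambda V'$, whose current is $\bar J[\bar U+\lambda V']$. At $\lambda=0$
it does not depend on $V'$. Taylor's formula at $(0,0)$, evaluated at $\lambda=\e$, gives
(iii).\qed

\end{document}
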